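# Global convergence and a sharp kernel threshold for the charge-exchange equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmautz and Zacher proved that the subcritical equilibria of the charge-exchange equation on $\mathbb Z$ are Lyapunov stable. They left convergence to equilibrium and the supercritical regime open. We determine the long-time limit in all regimes under one non-degeneracy condition on the kernel. For bounded kernels, the condition holds whenever $K(k,l)\ge c(1+|k|+|l|)^{-1}$. The exponent is optimal: for every larger exponent there is a kernel for which a dense set of data, including subcritical data, converges to equilibria with the wrong charge. We also prove exponential convergence throughout the subcritical range.

## 1. Introduction

### 1.1 Setting

Write $\langle k\rangle=1+|k|$, $[x]_+=\max(x,0)$ and $\|f\|_{1,1}=\sum_k\langle k\rangle|f_k|$. Let $\mathcal P$ be the set of probability vectors in $\ell_{1,1}(\mathbb Z)$, and let $q(f)=\sum_k kf_k$ be the charge. The charge-exchange equation of [1] is
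$$
\dot f_k=J_{k-1}-J_k,\qquad J_k=\sum_{l\in\mathbb Z}J_{kl},\qquad J_{kl}=K(l+1,k)f_{l+1}f_k-K(k+1,l)f_{k+1}f_l. \tag{1}
$$
Equivalently, $\dot f=A_ff$, where $a_k[g]=\sum_lK(l,k)g_l$, $b_k[g]=\sum_lK(k,l)g_l$ and
$$
(A_gh)_k=a_{k-1}[g]h_{k-1}+b_{k+1}[g]h_{k+1}-(a_k[g]+b_k[g])h_k .
$$
We assume throughout:

- **(H1)** $0<K(k,l)\le C\langle k\rangle\langle l\rangle$.
- **(H2)** There is $\psi:\mathbb Z\to(0,\infty)$ with $K(l+1,k)\psi_{l+1}\psi_k=K(k+1,l)\psi_{k+1}\psi_l$ for all $k,l$.
- **(H3)** The limits $\lambda_\pm=-\lim_{k\to\pm\infty}k^{-1}\log\psi_k$ exist in $[-\infty,\infty]$, and $\lambda_-<\lambda_+$.

The stability theorem of [1] has the following stronger hypotheses.

- **(S)** $K$ is positive and bounded, (H2) holds, and $\log(\psi_k/\psi_{k+1})\to\lambda_\pm$ as $k\to\pm\infty$, with $-\infty<\lambda_-<\lambda_+<\infty$.

**Equilibria.** Let $I=\{\lambda\in\mathbb R:\sum_k\langle k\rangle\psi_ke^{\lambda k}<\infty\}$, an interval with endpoints $\lambda_\pm$. For $\lambda\in I$ put
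$$
Z(\lambda)=\sum_k\psi_ke^{\lambda k},\qquad \pi^\lambda_k=\frac{\psi_ke^{\lambda k}}{Z(\lambda)},\qquad Q(\lambda)=q(\pi^\lambda).
$$
These are the equilibria $f_\phi$ of [1], with $\phi=e^\lambda$. In the interior of $I$ we have $Q=(\log Z)'$ and $Q'>0$. Set $q_\pm=\lim_{\lambda\to\lambda_\pm}Q(\lambda)$.

Suppose $q_+<\infty$. The bounds $Z(\lambda)\ge\psi_ke^{\lambda k}$ then force $\lambda_+<\infty$, and monotone convergence gives $\lambda_+\in I$. Conversely, $\lambda_+\in I$ implies $Q(\lambda_+)=q_+$. The same holds at $\lambda_-$. Hence every $q\in\mathbb R$ determines a unique $\lambda(q)\in I$ with
$$
Q(\lambda(q))=\max\{q_-,\min\{q,q_+\}\}.
$$

**Entropy.** Let $H(f|g)=\sum_kf_k\log(f_k/g_k)$. Fix $\lambda_0\in(\lambda_-,\lambda_+)$ and write $H(f)=H(f|\pi^{\lambda_0})$. If both $\lambda_\pm$ are finite, then $H(f)\le C\|f\|_{1,1}$ on $\mathcal P$. For positive $f$ define
$$
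\mu_k=\log\frac{f_{k+1}\psi_k}{f_k\psi_{k+1}},\qquad W_{kl}=(\mu_l-\mu_k)J_{kl}\ge0,\qquad W=\frac12\sum_{k,l}W_{kl}.
$$

A *solution* is a function $f\in C([0,\infty);\ell_{1,1})$ with values in $\mathcal P$ that satisfies (1) coordinatewise, conserves charge, and obeys
$$
H(f(t))+\int_0^tW\,ds\le H(f(0))<\infty. \tag{2}
$$
The rates $a_k[f(t)]$ and $b_k[f(t)]$ are positive and continuous. Variation of constants therefore gives $f_k(t)>0$ for all $k$ and all $t>0$, so $W$ is defined. Proposition 4 shows that solutions exist. For bounded $K$ they coincide with the unique solutions of [1, Theorem 2.7].

### 1.2 Previously known results

Under (S), Schmautz and Zacher [1, Theorem 7.3] proved that $\pi^\lambda$ is Lyapunov stable in $\ell_{1,1}$ for $\lambda\in(\lambda_-,\lambda_+)$. They defer convergence to future work and remark that it seems to need further assumptions. They pose weak convergence of supercritical solutions to a critical equilibrium as an open problem. I know of no subsequent convergence theorem for (1).

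The closest results concern related models.

- For exchange-driven growth on $\mathbb N_0$, Schlichting [2] proved strong convergence up to the critical mass and weak convergence above it. His kernels are sublinear and satisfy Lipschitz bounds, uniform ratio limits and two-sided comparison bounds.
- Esentürk and Velázquez [3] treated product kernels on $\mathbb N_0$. For another class of kernels they obtained exponential rates under monotonicity or small-mass assumptions.
- For the Becker–Döring equations, convergence goes back to [4, 5]. Exponential convergence is due to Cañizo and Lods [6].
- Scholten [7] recently treated the two-component Becker–Döring system using a logarithmic Sobolev inequality.

The classical argument uses a weak-* continuous relative entropy. Under (S) there is none, an obstacle also met in [7]. Moreover, on $\mathbb Z$ charge can escape in both directions, and the two losses can cancel in the conservation law.

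### 1.3 New results

Let $\gamma_{kl}=\sqrt{K(l+1,k)K(k+1,l)}$. Our non-degeneracy condition is:

- **(N)** There are $L$ and $C$ such that, with $\beta_k=\max_{|j|\le L}\gamma_{kj}$,
$$
\gamma_{kl}\le C\big(\langle l\rangle\beta_k+\langle k\rangle\beta_l\big)\qquad\text{for all }k,l. \tag{3}
$$

This condition requires no regularity or monotonicity of $K$. It holds in each of the following cases.

1. $c(1+|k|+|l|)^{-1}\le K(k,l)\le C$. Indeed, $\beta_k\ge c'/\langle k\rangle$ and $\langle l\rangle/\langle k\rangle+\langle k\rangle/\langle l\rangle\ge2$. This covers Examples 5.11 and 5.12 of [1].
2. $K(k,l)$ is comparable to a product $x_ky_l$, with arbitrarily fast decay allowed. Indeed, $\gamma_{kl}\asymp s_ks_l$, where $s_l=\sqrt{x_{l+1}y_l}\le C\langle l\rangle$ by (H1).

**Theorem 1 (global convergence).** *Assume (H1)–(H3) and (N). Let $f$ be any solution, with charge $q$, and let $\pi=\pi^{\lambda(q)}$. As $t\to\infty$, we have $\|f(t)-\pi\|_1\to0$ and*
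$$
\sum_{k>0}k\,|f_k(t)-\pi_k|\to[q-q_+]_+,\qquad \sum_{k<0}|k|\,|f_k(t)-\pi_k|\to[q_--q]_+ .
$$

Thus convergence is strong in $\ell_{1,1}$ exactly when $q_-\le q\le q_+$. Otherwise the solution converges in $\ell^1$ to the critical equilibrium, and precisely the excess charge escapes, on one side only.

Under (S) and (N), the theorem applies to every initial datum in $\mathcal P$. It therefore upgrades [1, Theorem 7.3] to global asymptotic stability within each subcritical charge class.

**Theorem 2 (sharpness).** *For every $p>1$ there are $\delta\in(0,1)$ and a kernel satisfying (S) and*
$$
c(1+|k|+|l|)^{-p}\le K(k,l)\le2
$$
*with the following property. If $f(0)\in\mathcal P$ and*
$$
\liminf_{N\to\infty}N^{1+\delta}\sum_{k\ge N}f_k(0)>0, \tag{4}
$$
*then $f(t)$ converges in $\ell^1$ to an equilibrium whose charge is strictly smaller than $q(f(0))$.*

Data satisfying (4) are $\ell_{1,1}$-dense in every charge class, as one sees by taking convex combinations with one such datum. So for this kernel the subcritical equilibria are stable, but none attracts a neighbourhood in its charge class. In particular, the hypotheses of [1] do not imply convergence to the expected equilibrium. Also, the weights $\langle\cdot\rangle$ in (3) cannot be replaced by $\langle\cdot\rangle^p$ for any $p>1$.

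**Theorem 3 (exponential rate).** *Assume (S) and $\inf_kK(k,0)>0$. Let $q\in(q_-,q_+)$, $\lambda=\lambda(q)$ and $0<\eta<\min\{\lambda_+-\lambda,\lambda-\lambda_-\}$. There is $\omega=\omega(K,q,\eta)>0$ such that every solution with charge $q$ and $\sum_ke^{\eta|k|}f_k(0)<\infty$ satisfies*
$$
\sum_ke^{\eta|k|}\,|f_k(t)-\pi^\lambda_k|\le Ce^{-\omega t}\qquad(t\ge0),
$$
*where $C$ may depend on the solution.*

The main tool is a relative entropy whose dual variable is constrained to be monotone. It measures the charge in one tail, and its variation is controlled by the entropy dissipation. The preliminary compactness argument follows Ball, Carr and Penrose [4].

## 2. Preliminaries

We use the standard entropy inequality
$$
\sum_kg_kf_k\le H(f)+\log\sum_ke^{g_k}\pi_k^{\lambda_0}\qquad(g\ge0). \tag{5}
$$
Take $g_k=\varepsilon|k|$ with $\varepsilon$ small. By (2) and (H1), every solution satisfies
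$$
M:=\sup_t\|f(t)\|_{1,1}<\infty,\qquad \sup_t\sum_{k,l}|J_{kl}(t)|<\infty. \tag{6}
$$

Define the tails
$$
T_n^+(t)=\sum_{k>n}kf_k(t),\qquad T_n^-(t)=\sum_{k<-n}|k|f_k(t).
$$
If $\lambda_+=\infty$, then (5) with $g_k=Bk\mathbf 1_{k>n}$ gives $\limsup_n\sup_tT_n^+(t)\le H(f(0))/B$ for every $B>0$. Hence
$$
\lambda_+=\infty\quad\Longrightarrow\quad\lim_{n\to\infty}\sup_tT_n^+(t)=0. \tag{7}
$$
The same holds for $T^-_n$ when $\lambda_-=-\infty$.

Summation by parts gives
$$
\frac d{dt}\sum_kV_kf_k=\sum_kf_k\Big(a_k[f](V_{k+1}-V_k)-b_k[f](V_k-V_{k-1})\Big). \tag{8}
$$
We use (8) only for finite systems, or for bounded $K$ and $|V_k|\le C\langle k\rangle$. In these cases all sums converge absolutely.

**Proposition 4.** *Every $f^{\rm in}\in\mathcal P$ with $H(f^{\rm in})<\infty$ is the initial value of a solution.*

*Proof.* As in [1, 2], consider the finite system on $\{-N,\dots,N\}$ that keeps only the $J_{kl}$ with $-N\le k,l<N$. Start it from the normalized restriction of $f^{\rm in}$. Its solution $f^N$ is global, is positive on this set for $t>0$, and conserves mass and charge. Since $J_{kl}=-J_{lk}$,
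$$
\frac d{dt}H(f^N)=-\frac12\sum_{-N\le k,l<N}W_{kl}(f^N).
$$
Also $H(f^N(0))\to H(f^{\rm in})$. By (5), the norms $\|f^N(t)\|_{1,1}$ are uniformly bounded. Hence the rates at site $k$ are at most $C\langle k\rangle$.

The weight $V_k=\langle k\rangle^2/(\langle k\rangle+n)$ satisfies $\langle k\rangle|V_{k\pm1}-V_k|\le3V_k$. By (8) and Gronwall's lemma, for large $N$,
$$
\sum_{\langle k\rangle\ge n}\langle k\rangle f^N_k(t)\le2\sum_kV_kf^N_k(t)\le4e^{Ct}\sum_kV_kf_k^{\rm in},
$$
with $C$ independent of $n$ and $N$. The last sum tends to $0$ as $n\to\infty$.

Each coordinate is uniformly Lipschitz in time. By Arzelà–Ascoli, a subsequence therefore converges in $C([0,T];\ell_{1,1})$ for every $T$. By (H1), the limit satisfies (1), and it conserves mass and charge. Fatou's lemma gives (2). ∎

**Lemma 5.** *Let $f$ be a solution. Every sequence $t_j\to\infty$ has a subsequence along which $f(t_j)\to\pi^\lambda$ in $\ell^1$ and $\mu_0(t_j)\to\lambda$, for some $\lambda\in I$. Consequently, $\inf_{t\ge1}f_k(t)>0$ for each $k$.*

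*Proof.* For $x,y>0$ we have $(x-y)^2\le\max(x,y)\,(x-y)\log(x/y)$. Thus $J_{kl}^2\le C_{kl}W_{kl}$ is integrable in time. By (6), $J_{kl}$ is Lipschitz in time, so $J_{kl}(t)\to0$.

By (6) and Fatou's lemma, a subsequence of $f(t_j)$ converges in $\ell^1$ to some $g\in\mathcal P$. All $J_{kl}$ vanish at $g$. Taking $l=k-1$ shows that $u=g/\psi$ satisfies $u_k^2=u_{k-1}u_{k+1}$. Since $u\ne0$, it is a positive geometric sequence. Hence $g=\pi^\lambda$ with $\lambda\in I$. The remaining claims follow because $\pi^\lambda$ is positive. ∎

## 3. Two estimates

For a solution $f$, set
$$
D^+=\sum_{k\ge0}|\mu_k-\mu_0|\,|J_k|,\qquad D^-=\sum_{k<0}|\mu_k-\mu_0|\,|J_k|.
$$

**Lemma 6 (flux estimate).** *If (3) holds for all $k\ge0$ and $l\in\mathbb Z$, then $D^+\le CW$ on $[1,\infty)$. If (3) holds for all $k<0$ and $l\in\mathbb Z$, then $D^-\le CW$ on $[1,\infty)$. The constant may depend on the solution.*

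*Proof.* Put $r_k=\sqrt{f_kf_{k+1}}$ and $w(x)=2x\sinh(x/2)$. Then $\sum_k\langle k\rangle r_k\le2M$. By Lemma 5, $r_j\ge c>0$ for $|j|\le L$ and $t\ge1$.

The two terms of $J_{kl}$ have ratio $e^{\mu_l-\mu_k}$ and geometric mean $\gamma_{kl}r_kr_l$. With $x=|\mu_k-\mu_l|$, this gives
$$
|J_{kl}|=2\gamma_{kl}r_kr_l\sinh(x/2),\qquad W_{kl}=\gamma_{kl}r_kr_l\,w(x).
$$
Distinguishing the cases $y\le x$ and $y>x$, we obtain
$$
y|J_{kl}|\le W_{kl}+\gamma_{kl}r_kr_l\,w(y)\qquad(y\ge0). \tag{9}
$$

Choose $j(k)\in[-L,L]$ with $\gamma_{k,j(k)}=\beta_k$. Put $y_k=|\mu_k-\mu_{j(k)}|$ and $z=\max_{|j|\le L}|\mu_j-\mu_0|$. Then
$$
\sum_k\beta_kr_kw(y_k)=\sum_k\frac{W_{k,j(k)}}{r_{j(k)}}\le CW,\qquad w(z)=\max_{|j|\le L}\frac{W_{j0}}{\gamma_{j0}r_jr_0}\le CW. \tag{10}
$$
The triangle inequality gives $|\mu_k-\mu_0|\le|\mu_k-\mu_l|+\min(y_k,y_l)+z$. Applying (9), and then (3) and (H1), yields
$$
\begin{aligned}
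|\mu_k-\mu_0||J_{kl}|&\le3W_{kl}+\gamma_{kl}r_kr_l\big(\min\{w(y_k),w(y_l)\}+w(z)\big)\\
&\le3W_{kl}+Cr_kr_l\big(\langle l\rangle\beta_kw(y_k)+\langle k\rangle\beta_lw(y_l)+\langle k\rangle\langle l\rangle w(z)\big).
\end{aligned}
$$
Sum over all $l$ and the relevant $k$, and use (10). ∎

**Lemma 7 (tail estimate).** *Let $\lambda<\lambda_+<\infty$, $d=\lambda_+-\lambda$, $\varepsilon\in(0,d)$ and $n\ge1$. There is $n'$ with the following property. If $s,t\ge1$, in either order, and $\mu_0\le\lambda$ between $s$ and $t$, then*
$$
(d-\varepsilon)T^+_{n'}(t)\le(d+\varepsilon)T^+_n(s)+\varepsilon+\Big|\int_s^tD^+\,d\tau\Big|. \tag{11}
$$

*Proof.* Let $\nu_k=B\psi_ke^{\lambda k}$ for $k\ge1$. By (H3), $\log\nu_k=\log B-dk+o(k)$. Choose $B$ so large that $\nu_k\ge1$ for $k\le n$ and $\nu_k\ge e^{-(d+\varepsilon)k}$ for all $k\ge1$. Then choose $n'\ge1$ with $\sum_{k>n'}\nu_ke^{(d-\varepsilon)k}\le\varepsilon$.

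For $N>n'$ define
$$
E_N(\tau)=\sup_{0=g_1\le g_2\le\dots\le g_N}\ \sum_{k=1}^N\Big(g_kf_k(\tau)-\nu_k(e^{g_k}-1)\Big).
$$
This is the dual formula for relative entropy with an order constraint, as in isotonic regression [8].

*Bounds on $E_N$.* Since $f_k\le1$, the $k$-th summand is at most $f_k[\log(1/\nu_k)]_+$ for every $g_k\ge0$. For a lower bound, take $g_k=(d-\varepsilon)k\mathbf 1_{k>n'}$. Together these give
$$
(d-\varepsilon)\sum_{n'<k\le N}kf_k-\varepsilon\le E_N\le(d+\varepsilon)T_n^+. \tag{12}
$$

*Maximizers.* Every summand is decreasing in $g_k$ for $g_k\ge2dN$. Replacing $g$ by $\min(g,2dN)$ shows that the supremum is attained in the compact set where $g_N\le2dN$.

Let $g$ be such a maximizer, and suppose $g_k<g_{k+1}$. We may decrease $g_{k+1}$ slightly, so $f_{k+1}\ge\nu_{k+1}e^{g_{k+1}}$. If $k\ge2$ we may also increase $g_k$ slightly, so $f_k\le\nu_ke^{g_k}$. For $k=1$ this last inequality holds because $\nu_1\ge1$. Dividing the two inequalities gives $g_{k+1}-g_k\le\mu_k-\lambda$. Thus in all cases
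$$
0\le g_{k+1}-g_k\le[\mu_k-\lambda]_+\qquad(1\le k<N). \tag{13}
$$

*Time derivative.* The function $E_N$ is Lipschitz, being a supremum of uniformly Lipschitz functions. At a point of differentiability, the function associated with a maximizer $g$ touches $E_N$ from below. Therefore
$$
\dot E_N=\sum_{k=1}^Ng_k\dot f_k=\sum_{k=1}^{N-1}(g_{k+1}-g_k)J_k-g_NJ_N .
$$
When $\mu_0\le\lambda$, (13) gives $|\dot E_N|\le D^++2dN|J_N|$.

By (6), the numbers $\big|\int_s^t|J_N|\,d\tau\big|$ are summable in $N$. Hence $N\int_s^t|J_N|\,d\tau\to0$ along a subsequence. Integrate the bound on $\dot E_N$, apply (12) at both endpoints, and let $N\to\infty$ along this subsequence. ∎

**Corollary 8.** *Suppose $\int_1^\infty D^+dt<\infty$.*

*(i) Let $s_j\le t_j$ with $s_j\to\infty$, and suppose $\mu_0\le b<\lambda_+$ on every $[s_j,t_j]$. If the limits $m_+=\lim_n\lim_jT_n^+(s_j)$ and $m'_+=\lim_n\lim_jT_n^+(t_j)$ exist, then $m_+=m'_+$.*

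*(ii) If $f(t)\to\pi^a$ in $\ell^1$ with $a<\lambda_+$, then $\sum_{k>0}k|f_k(t)-\pi^a_k|\to0$.*

*The mirror statements hold for $D^-$, $T_n^-$ and $\lambda_-$.*

*Proof.* If $\lambda_+=\infty$, both claims follow from (7). Assume $\lambda_+<\infty$.

(i) Apply (11) with $\lambda=b$ and let $j\to\infty$. Since $T_n^+$ decreases in $n$,
$$
(d-\varepsilon)m'_+\le(d+\varepsilon)\lim_jT_n^+(s_j)+\varepsilon.
$$
Letting $n\to\infty$ and then $\varepsilon\to0$ gives $m_+'\le m_+$. Exchanging $s_j$ and $t_j$ gives equality.

(ii) Fix $\lambda\in(a,\lambda_+)$ and $\varepsilon<d/2$. Choose $s\ge1$ such that $\mu_0\le\lambda$ on $[s,\infty)$ and $\int_s^\infty D^+\le\varepsilon$. Then choose $n$ with $T_n^+(s)\le\varepsilon$. By (11),
$$
\sup_{t\ge s}T^+_{n'}(t)\le(3+4/d)\,\varepsilon.
$$
Together with coordinatewise convergence, this proves (ii).

For the mirror statements, reflect $k\mapsto-k$. This gives a solution for the kernel $K(-l,-k)$. It replaces $\mu_k$, $J_k$, $\lambda_+$ by $-\mu_{-k-1}$, $-J_{-k-1}$, $-\lambda_-$. The sum arising from (13) becomes $\sum_{k\le-2}[\lambda-\mu_k]_+|J_k|$, which is at most $D^-$ whenever $\mu_0\ge\lambda$. The rest of the argument is unchanged. ∎

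## 4. Proof of Theorem 1

By Lemma 6 and (2), both $D^+$ and $D^-$ are integrable on $[1,\infty)$.

**Step 1: the limit exists.** Suppose $\mu_0(t)$ does not converge, and choose
$$
\liminf_{t\to\infty}\mu_0<a<b<\limsup_{t\to\infty}\mu_0.
$$
By Lemma 5, $\lambda_-<a<b<\lambda_+$. By continuity there are intervals $[s_j,t_j]$, with $s_j\to\infty$, on which $a\le\mu_0\le b$ and for which $\mu_0(s_j)=a$ and $\mu_0(t_j)=b$. Lemma 5 gives $f(s_j)\to\pi^a$ and $f(t_j)\to\pi^b$ in $\ell^1$.

Pass to a subsequence along which $T_0^\pm(s_j)$ and $T_0^\pm(t_j)$ converge. The limits $m_\pm$ and $m'_\pm$ of Corollary 8 then exist. Conservation of charge gives
$$
Q(a)+m_+-m_-=q=Q(b)+m'_+-m'_- .
$$
By Corollary 8(i), $m_\pm=m'_\pm$. Hence $Q(a)=Q(b)$, which is impossible. Therefore $\mu_0(t)$ converges to some $\lambda_*\in I$, and $f(t)\to\pi^{\lambda_*}$ in $\ell^1$.

**Step 2: identification of the limit.** If $\lambda_-<\lambda_*<\lambda_+$, Corollary 8(ii) applies to both tails. So the convergence holds in $\ell_{1,1}$, and $Q(\lambda_*)=q$.

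If $\lambda_*=\lambda_+$, Corollary 8(ii) still applies to the negative tail. Conservation of charge then gives
$$
\sum_{k>0}k\big(f_k(t)-\pi_k^{\lambda_+}\big)\to q-q_+ .
$$
By dominated convergence, $\sum_{k>0}k\,[\pi_k^{\lambda_+}-f_k(t)]_+\to0$. Hence $\sum_{k>0}k|f_k(t)-\pi_k^{\lambda_+}|\to q-q_+$. In particular $q\ge q_+$, so $\lambda(q)=\lambda_+$.

The case $\lambda_*=\lambda_-$ is symmetric. In each case $\lambda_*=\lambda(q)$ and the stated limits hold. ∎

## 5. Proof of Theorem 2

The mechanism is Ostwald ripening. Highly charged particles pass charge to still more highly charged ones faster than the bulk can recover it.

### The kernel

Since $p>1$, we can choose $\delta\in(0,1/100]$ such that
$$
\alpha=\tfrac12-10\delta\qquad\text{satisfies}\qquad\alpha(1+p)\ge1+3\delta.
$$
Let $\rho_k=1+k^{-\delta}$ for $k\ge1$ and $\rho_k=\frac12$ for $k\le0$. Define
$$
S(k,l)=\min\Big\{1,\frac{(1+[\min(k,l)]_+)^2}{1+|k|+|l|}\Big\}^p,\qquad K(k,l)=\rho_k\,S(k-1,l).
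$$
The stated bounds on $K$ are immediate. Since $S$ is symmetric, (H2) holds with $\psi_k=2^k$ for $k\le0$ and $\psi_k=\prod_{j=1}^k\rho_j^{-1}$ for $k\ge1$. Thus (S) holds with $\lambda_-=-\log2$ and $\lambda_+=0$. Because $\psi_k\le e^{-ck^{1-\delta}}$ for $k\ge1$, we have $I=(-\log2,0]$.

Put $\Delta(l,k)=K(l,k)-K(k,l)$. For a sufficiently large $l_0\ge3$:

- **(a)** $|\Delta(l,k)|\le Ck^{-p}$ if $l<l_0$ and $k\ge1$.
- **(b)** $\Delta(l,k)\ge0$ if $l_0\le l\le k$.
- **(c)** $\Delta(l,k)\ge cl^{-\delta}$ if $l\ge l_0$ and $2l\le k\le l^2/2$.

Property (a) follows directly from the definition. For $1\le l<k$,
$$
K(l,k)=\rho_l\min\Big\{1,\frac{l^2}{k+l}\Big\}^p,\qquad K(k,l)=\rho_k\min\Big\{1,\frac{(l+1)^2}{k+l}\Big\}^p .
$$
If $k+l\le l^2$, then $\Delta(l,k)=l^{-\delta}-k^{-\delta}$. This proves (c), and it proves (b) for $k\le2l$. If $k>2l$ and $l_0$ is large, then $\rho_l/\rho_k\ge1+cl^{-\delta}\ge(1+1/l)^{2p}$, which completes (b).

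Now let $f$ be a solution satisfying (4).

### Step 1: enough particles remain at large charges

By (a), (b) and (6), for $k\ge l_0$,
$$
a_k[f]-b_k[f]=\sum_l\Delta(l,k)f_l\ge-Ck^{-p}-2\sum_{l>k}f_l\ge-C/k .
$$
Take a nondecreasing $u\in C^2(\mathbb R)$ with $u=0$ on $(-\infty,1]$ and $u=1$ on $[2,\infty)$. Apply (8) to $U_k=u(k/N)$, with $N$ large. The bracket in (8) is nonnegative for $k\le N$. For $k>N$ it equals
$$
(a_k[f]-b_k[f])(U_k-U_{k-1})+a_k[f](U_{k+1}-2U_k+U_{k-1})\ge-CN^{-2}.
$$
Since $\sum_{k>N}f_k\le M/N$, integration and (4) give
$$
\sum_{k>N}f_k(t)\ge cN^{-1-\delta}-CtN^{-3}.
$$
For $N=t^{1/2+\delta}$, the right side is $ct^{-1/2-3\delta/2-\delta^2}-Ct^{-1/2-3\delta}$. Moreover, $\sum_{k>t^{3/5}}f_k\le Mt^{-3/5}$. So, for all large $t$,
$$
\sum_{k\in\Sigma_t}f_k(t)\ge t^{-1/2-2\delta},\qquad\text{where }\Sigma_t=\{k:t^{1/2}\le k\le t^{3/5}\}. \tag{14}
$$

### Step 2: positive charge escapes

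Let $R=t^\alpha$, and put
$$
V(t,x)=\frac{(x-R)^2}{x}\ \text{ for }x>R,\qquad V(t,x)=0\ \text{ for }x\le R,\qquad Y(t)=\sum_kV(t,k)f_k(t).
$$
The function $V$ is $C^1$ and convex in $x$. It satisfies
$$
v_k:=\partial_xV(t,k)=\Big(1-\frac{R^2}{k^2}\Big)\mathbf 1_{k>R},\qquad|\partial_tV(t,k)|\le t^{-1/2-10\delta}\,\mathbf 1_{k>R}.
$$
By convexity, $V(t,k+1)-V(t,k)\ge v_k\ge V(t,k)-V(t,k-1)$. Using (8) and the antisymmetry of $\Delta$, we obtain
$$
\dot Y\ge\sum_{l<k}f_lf_k\,\Delta(l,k)(v_k-v_l)-t^{-1/2-10\delta}\sum_{l>R}f_l . \tag{15}
$$

Let $t$ be large. By (a), the terms with $l<l_0$ contribute at least
$$
-C\sum_{k>R}k^{-p}f_k\ge-CR^{-1-p}\ge-Ct^{-1-3\delta}.
$$
By (b), all other terms of the double sum are nonnegative.

Among these, keep only those with $k\in\Sigma_t$ and $l\in\Gamma_t=\{l:R<l\le Rt^{3\delta}\}$. Such pairs satisfy $2l\le k\le l^2/2$, because $Rt^{3\delta}=t^{1/2-7\delta}$ and $R^2\ge t^{4/5}$. Thus $\Delta(l,k)\ge ct^{-\delta}$ by (c), and $v_k-v_l\ge\frac34t^{-6\delta}$. By (14), these pairs contribute at least
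$$
ct^{-1/2-9\delta}\sum_{l\in\Gamma_t}f_l .
$$
For large $t$, this absorbs the part of the last term of (15) with $l\in\Gamma_t$. The remaining part is at most $t^{-1/2-10\delta}\cdot Mt^{-1/2+7\delta}$ in absolute value. Therefore
$$
\dot Y\ge-Ct^{-1-3\delta}\qquad\text{for all large }t.
$$

On $\Sigma_t$ we have $V(t,k)\ge k/4$ for large $t$, so (14) also gives $Y(t)\ge\frac14t^{-2\delta}$. Fix $t_0$ sufficiently large. Then, for all $t\ge t_0$,
$$
\sum_{k>t^\alpha}kf_k(t)\ge Y(t)\ge\tfrac14t_0^{-2\delta}-Ct_0^{-3\delta}=:m>0. \tag{16}
$$

### Step 3: the solution converges

For $k<0$ we have $S(k,l)\le S(k,0)$, so $\gamma_{kl}\le C\gamma_{k0}$. By Lemma 6, $D^-$ is integrable on $[1,\infty)$.

Let $G(f)=H(f|\pi^0)$, the relative entropy with respect to the critical equilibrium. It is nonincreasing along solutions [1, Corollary 6.10], so $G(f(t))$ converges. We claim that the functional
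$$
G(f)-\log2\sum_{k<0}|k|f_k
$$
is $\ell^1$-continuous on $\ell_{1,1}$-bounded subsets of $\mathcal P$. Indeed, $-\log\pi_k^0=[-k]_+\log2+o(|k|)$. Also, Hölder's inequality gives
$$
\sum_{|k|>n}|f_k\log f_k|\le C\sum_{|k|>n}f_k^{3/4}\le CM^{3/4}n^{-1/2}.
$$
So the tails of the defining series are uniformly small, which proves the claim.

Suppose $\mu_0$ does not converge. Construct $a<b$, $s_j$, $t_j$, $m_-$ and $m'_-$ as in Step 1 of Section 4. Then
$$
G(\pi^a)+m_-\log2=G(\pi^b)+m'_-\log2,
$$
and $m_-=m'_-$ by Corollary 8(i). This is impossible, since $\frac d{d\lambda}G(\pi^\lambda)=\lambda Q'(\lambda)<0$ on $(\lambda_-,0)$.

Hence $f(t)\to\pi^{\lambda_*}$ in $\ell^1$ for some $\lambda_*\in I$. Since $\lambda_-\notin I$, we have $\lambda_*>\lambda_-$. By Corollary 8(ii), no charge escapes at $-\infty$. Now (16) gives $q(f(0))\ge Q(\lambda_*)+m$. ∎

## 6. Proof of Theorem 3

We split the linearized operator into a dissipative part and a regularizing part, in the spirit of [6, 9].

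Under (S), $K(1,k)\asymp K(k+1,0)$. So $\inf_k\gamma_{k0}>0$, and (N) holds. Write $\pi=\pi^\lambda$ and $h=f-\pi$. By Theorem 1, $\|h(t)\|_1\to0$.

Let $X$ be the complex space $\ell^1(e^{\eta|k|})$, which contains $\pi$. We have $\|A_gv\|_X\le C\|g\|_1\|v\|_X$. The linear equation $\dot v=A_{f(t)}v$ is therefore uniquely solvable both in $X$ and in $\ell^1$. Hence $f\in C^1([0,\infty);X)$.

**Step 1: the splitting.** The rates $a_k=a_k[\pi]$ and $b_k=b_k[\pi]$ are bounded above and away from zero. They satisfy $a_k\pi_k=b_{k+1}\pi_{k+1}$. Define $V_0=1$ and
$$
V_k=V_{k-1}+\frac{e^{\eta k}}{b_k}\quad(k\ge1),\qquad V_k=V_{k+1}+\frac{e^{\eta|k|}}{a_k}\quad(k\le-1).
$$
Then $V_k\asymp e^{\eta|k|}$, so $\|v\|=\sum_kV_k|v_k|$ is an equivalent norm on $X$. For $\pm k\ge1$,
$$
a_k(V_{k+1}-V_k)+b_k(V_{k-1}-V_k)=e^{\eta|k|}\Big(e^\eta\frac{\pi_{k\pm1}}{\pi_k}-1\Big).
$$
By the choice of $\eta$, the last bracket has negative limits as $k\to\pm\infty$. So there are $c>0$ and a finitely supported $\chi\ge0$ such that the left side is at most $(\chi_k-c)V_k$ for all $k$.

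It follows that $\mathcal A=A_\pi-\chi$ generates a positive semigroup $P_t$ with $\|P_t\|\le e^{-ct}$. Put $\mathcal Bv=A_v\pi+\chi v$. Since $\pi_{k\pm1}\le C\pi_k$,
$$
|(\mathcal Bv)_k|\le C\|v\|_1\,\pi_k. \tag{17}
$$
In particular, $\mathcal B$ is compact on $X$. With $\mathcal L=\mathcal A+\mathcal B$, the equation becomes
$$
\dot h=\mathcal Lh+A_hh .
$$

**Step 2: convergence in $X$.** Suppose $\|h\|_1\le\varepsilon$ on $[s,\infty)$. Duhamel's formula gives
$$
\|h(t)\|\le e^{-c(t-s)}\|h(s)\|+C\varepsilon\int_s^te^{-c(t-\tau)}\big(1+\|h(\tau)\|\big)\,d\tau.
$$
For small $\varepsilon$, Gronwall's lemma yields $\limsup_t\|h(t)\|\le C\varepsilon/(c-C\varepsilon)$. Hence $\|h(t)\|\to0$.

**Step 3: the spectral gap.** Let $X_0=\{v\in X:\sum_kv_k=\sum_kkv_k=0\}$. Then $h(t)\in X_0$. Also $A_vv\in X_0$ for every $v\in X$, so $\mathcal Lv=A_{\pi+v}(\pi+v)-A_vv\in X_0$.

Let $\operatorname{Re}\zeta\ge0$. The operator $\zeta-\mathcal L$ is a compact perturbation of the invertible operator $\zeta-\mathcal A$, so it is Fredholm of index zero. The same holds for its restriction to the invariant subspace $X_0$, which has finite codimension. We show that this restriction is injective.

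Suppose $v\in X_0$ and $\mathcal Lv=\zeta v$. Then $v=\int_0^\infty e^{-\zeta t}P_t\mathcal Bv\,dt$. By (17), $|v|\le C\int_0^\infty P_t\pi\,dt$ coordinatewise. Since $\mathcal A\pi=-\chi\pi\le0$, we have $0\le P_t\pi\le\pi$. Thus
$$
\sum_k\frac{(P_t\pi)_k^2}{\pi_k}\le\|P_t\pi\|_1\le Ce^{-ct}.
$$
By Minkowski's inequality, $u=v/\pi$ belongs to $\ell^2(\pi)$.

Put $c_{kl}=K(l+1,k)\pi_{l+1}\pi_k=c_{lk}$ and $\nabla u_k=u_{k+1}-u_k$. The linearization of $J_{kl}$ at $\pi$ in the direction $v$ is $c_{kl}(\nabla u_l-\nabla u_k)$. Therefore
$$
\zeta\sum_k\pi_k|u_k|^2=\sum_k\bar u_k(\mathcal Lv)_k=-\frac12\sum_{k,l}c_{kl}\,|\nabla u_k-\nabla u_l|^2 .
$$
The sums converge absolutely, because $c_{kl}\le C\pi_k\pi_l$ and shifts are bounded on $\ell^2(\pi)$. Taking real parts shows that $\nabla u$ is constant, so $u$ is affine. Since $v\in X_0$, we get $\sum_k\pi_k|u_k|^2=\sum_k\bar u_kv_k=0$. Hence $v=0$.

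The bounded operator $\mathcal L|_{X_0}$ thus has its compact spectrum in the open left half-plane. So $\|e^{t\mathcal L}\|_{X_0\to X_0}\le Ce^{-2\omega t}$ for some $\omega=\omega(K,q,\eta)>0$.

**Step 4: conclusion.** Duhamel's formula in $X_0$ gives
$$
\|h(t)\|\le Ce^{-2\omega(t-s)}\|h(s)\|+C\int_s^te^{-2\omega(t-\tau)}\|h(\tau)\|^2\,d\tau .
$$
By Step 2, we can choose $s$ such that $C\|h\|\le\omega$ on $[s,\infty)$. Gronwall's lemma then yields $\|h(t)\|\le C'e^{-\omega t}$. ∎

**Remark.** Theorem 2 shows that (N) is optimal on the scale of powers. It does not show that (N) is necessary for each individual kernel. We leave open whether (S) alone forces every solution to converge in $\ell^1$ to some equilibrium.
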